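\documentclass[12pt]{amsart}

\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{conjecture}[equation]{Conjecture}

\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{definition}[equation]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\title{On singularities of elliptic threefolds of positive rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{The ground field is $\mathbb{C}$.}

\begin{document}

\begin{abstract}
We prove that a Weierstrass threefold over a smooth projective surface, with fundamental line bundle $L$, has trivial Mordell--Weil group if its total Milnor number is less than $12L^{2}$. The bound is sharp and was predicted by Kloosterman. Over $\mathbb{P}^{2}$ we describe the threefolds that attain it.
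\end{abstract}

\maketitle

\section{Introduction.}
\label{section:introduction}

Let $V$ be a smooth projective surface and $L$ a line bundle on $V$. Take $A\in H^{0}(L^{\otimes 4})$ and $B\in H^{0}(L^{\otimes 6})$ such that $\Delta=4A^{3}+27B^{2}$ is not zero. The equation
$$
y^{2}=x^{3}+Ax+B
$$
defines a threefold $X$ in a $\mathbb{P}^{2}$-bundle over $V$, and the projection $\pi:X\to V$ is an elliptic fibration. Its rational sections form the Mordell--Weil group $\mathrm{MW}(X)$. Let $\mu(X)$ be the sum of the Milnor numbers of the singular points of $X$. We put $\mu(X)=\infty$ if the singularities are not isolated.

A smooth elliptic surface can have many sections. In dimension three, when $L$ is ample, a section of infinite order gives a Weil divisor that is not $\mathbb{Q}$-Cartier, so it forces $X$ to be singular (see \cite{HK11}, \cite{Kl12}). The question is how singular $X$ must be. For nodal\footnote{That is, all singular points are ordinary double points. These are the points with Milnor number $1$.} double solids and nodal hypersurfaces in $\mathbb{P}^{4}$ the analogous question has a sharp answer (see \cite{Ch09}, \cite{Ch10}, \cite{Kl22}). For elliptic threefolds the expected answer is stated by Kloosterman in the introduction to \cite{Kl12}.

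\begin{conjecture}
\label{conjecture:main}
Let $V=\mathbb{P}^{2}$ and $L=\mathcal{O}_{\mathbb{P}^{2}}(k)$ with $k>0$. If $\mathrm{MW}(X)$ has positive rank, then $\mu(X)\ge 12k^{2}$.
\end{conjecture}

Hulek and Kloosterman computed the rank of $\mathrm{MW}(X)$, for a large class of singularities, as the defect of a linear system. The following is the nodal case of their result (see \cite{HK11}, \cite{Di90}).

\begin{proposition}
\label{proposition:defect}
In the situation of Conjecture~\ref{conjecture:main}, suppose that $X$ is nodal and $\mathrm{MW}(X)$ has positive rank. Then the nodes, viewed as points of $\mathbb{P}(1,1,1,2k,3k)$, impose dependent conditions on weighted forms of degree $7k-3$.
\end{proposition}

We prove Conjecture~\ref{conjecture:main} over every surface and with no restriction on the singularities.

\begin{theorem}
\label{theorem:first}
Suppose that $\mathrm{MW}(X)\ne 0$. Then $\mu(X)\ge 12L^{2}$. If $\mu(X)=12L^{2}>0$, then $X$ is nodal.
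\end{theorem}

The fibres of $\pi$ are irreducible and reduced, and $X$ is smooth along the zero section. So Theorem~\ref{theorem:first} is also a criterion for factoriality.

\begin{corollary}
\label{corollary:factorial}
Suppose that $\mu(X)<12L^{2}$. Then $\mathrm{Cl}(X)$ is generated by $\pi^{*}\mathrm{Pic}(V)$ and the zero section, and $X$ is factorial.
\end{corollary}

The bound is attained over every surface.

\begin{example}
\label{example:sharp}
Let $L$ be very ample, and let $X$ be given by
\begin{equation}
\label{equation:extremal}
y^{2}-f_{3}^{2}=(x-f_{2})(x^{2}+f_{2}x+f_{4}),
\end{equation}
where the sections $f_{i}\in H^{0}(L^{\otimes i})$ are general. Then $(f_{2},f_{3})$ is a non-zero element of $\mathrm{MW}(X)$. By the Bertini theorem the singular locus of $X$ is
$$
y=x-f_{2}=f_{3}=2f_{2}^{2}+f_{4}=0,
$$
and it consists of $12L^{2}$ nodes.
\end{example}

Over the plane there are no other extremal threefolds.

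\begin{theorem}
\label{theorem:second}
Let $V=\mathbb{P}^{2}$ and $L=\mathcal{O}_{\mathbb{P}^{2}}(k)$ with $k>0$. Suppose that $\mathrm{MW}(X)\ne 0$ and $\mu(X)=12k^{2}$. Then $X$ is given by \eqref{equation:extremal} for some forms $f_{i}$ of degree $ik$.
\end{theorem}

\begin{remark}
\label{remark:anomaly}
The closest earlier argument known to us comes from physics. Let $X$ be a nodal Calabi--Yau threefold with a projective small resolution. A section has a height class $b$ on $V$ and an integer charge $n_{p}$ at every node. These satisfy the anomaly relations
$$
6L\cdot b=\sum n_{p}^{2},\qquad 3b^{2}=\sum n_{p}^{4}
$$
(see \cite{Pa12}, \cite{MP12}). The Cauchy--Schwarz inequality then bounds the number of nodes from below, an argument due to Park and Taylor \cite{PT11}. We follow this plan and claim no novelty for the bound in the nodal case. The work lies in finding a substitute for the charges at an arbitrary isolated singular point, which need not be canonical or quasi-homogeneous, and in comparing it with the Milnor number.
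\end{remark}

The substitute is Tate's local height, regarded as a function on the tree of Puiseux roots of $\Delta$. We use the description of intersection multiplicities as integrals over such trees (cf.\ \cite{FJ04}). The behaviour of the height at a node of the discriminant is known from the study of height jumps (see \cite{BKK16}, \cite{BHJ17}). The new local inequality is Proposition~\ref{proposition:local}.

Kloosterman also expects an analogue of Conjecture~\ref{conjecture:main} in positive characteristic. Our proof needs characteristic zero, and we do not prove that analogue.

\section{Preliminaries.}
\label{section:preliminaries}

Let $A$ and $B$ be elements of a $\mathbb{Q}$-algebra. Duplication on the curve $y^{2}=x^{3}+Ax+B$ acts on $x=U/W$ by the pair of quartic forms
$$
F(U,W)=\big(U^{4}-2AU^{2}W^{2}-8BUW^{3}+A^{2}W^{4},\ 4W(U^{3}+AUW^{2}+BW^{3})\big).
$$
Given $(U,W)$, we put $(U_{0},W_{0})=(U,W)$ and $(U_{l+1},W_{l+1})=F(U_{l},W_{l})$.

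\begin{lemma}
\label{lemma:duplication}
The following assertions hold.
\begin{enumerate}
\item Over a field, the common zeros in $\mathbb{P}^{1}$ of the two components of $F$ are the multiple roots of $x^{3}+Ax+B$. If $e$ is such a root, then both components are divisible by $(U-eW)^{2}$.
\item Both $\Delta U^{7}$ and $\Delta W^{7}$ are combinations of the components of $F$ whose coefficients are cubic forms over $\mathbb{Q}[A,B]$.
\item If $(A,B,U,W)$ is replaced by $(\epsilon^{-4}A,\epsilon^{-6}B,U,\epsilon^{2}W)$, then $(U_{l},W_{l})$ is replaced by $(U_{l},\epsilon^{2}W_{l})$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $f=x^{3}+Ax+B$ we have $F(x,1)=(f^{\prime 2}-8xf,\,4f)$, which gives (1). Assertion (2) is Sublemma~VIII.4.3 in \cite{Si86}, and (3) is checked by substitution.
\end{proof}

The next lemma is well known.

\begin{lemma}
\label{lemma:regular}
Let $R$ be a regular local $\mathbb{Q}$-algebra, and let $A,B\in R$ with $\Delta\ne 0$. Suppose that the Weierstrass scheme $\mathcal{X}\subset\mathbb{P}^{2}_{R}$ is regular. Let $P\ne 0$ be a rational point of its generic fibre, and write $x(P)=U/W$ with coprime $U,W\in R$. Then $U_{l}$ and $W_{l}$ generate the unit ideal for every $l$.
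\end{lemma}

\begin{proof}
The closure $\bar{P}$ of $P$ is a Cartier divisor. The sheaf $\mathcal{O}_{\mathcal{X}}(\bar{P})$ has degree $1$ on the closed fibre, which is an integral curve of arithmetic genus $1$. By cohomology and base change its sections form a free module of rank $1$, and a generator does not vanish identically on the closed fibre. The section that defines $\bar{P}$ is a generator, since $\bar{P}$ has no vertical components. Hence $\bar{P}$ is finite and birational over $\mathrm{Spec}(R)$, so it is a section. As $\mathcal{X}$ is regular, this section meets the closed fibre at a smooth point.

It follows that $(U,W)=R$, and $(U_{1},W_{1})=R$ by Lemma~\ref{lemma:duplication}(1). If $2P\ne 0$, we repeat the argument for $2P$. If $2P=0$, then $W_{1}=0$ and $U_{l}$ is a unit for all $l\ge 1$.
\end{proof}

The following formula is due to Teissier and L\^{e} (see \cite{Te73}, \cite{Le74}).

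\begin{theorem}
\label{theorem:Teissier}
Let $G$ be a holomorphic function germ in $z_{1},\ldots,z_{r}$ with $G(0)=0$. Suppose that $G$ and $G\vert_{z_{r}=0}$ have finite Milnor numbers. Then
$$
\mu(G)+\mu(G\vert_{z_{r}=0})=\dim\mathbb{C}[[z_{1},\ldots,z_{r}]]/(G,G_{z_{1}},\ldots,G_{z_{r-1}}).
$$
\end{theorem}

We also need the theorem of Stothers and Mason (see \cite{St81}).

\begin{theorem}
\label{theorem:Mason}
Let $f,g\in\mathbb{C}[z]$ be coprime and not both constant. Then the degrees of $f$, $g$ and $f+g$ are less than the number of distinct roots of $fg(f+g)$.
\end{theorem}

Finally, we recall the Tate curve (see Chapter~V of \cite{Si94}). Take a field that is complete for a real valuation $v$ and has residue characteristic zero, and an element $q$ with $v(q)>0$. We allow $q=0$. The Tate curve is
$$
y^{2}=x^{3}+A_{q}x+B_{q},\qquad A_{q}=-\frac{E_{4}(q)}{48},\quad B_{q}=\frac{E_{6}(q)}{864},
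$$
where $E_{4}$ and $E_{6}$ are the Eisenstein series with constant term $1$. For $q\ne 0$ it is the quotient $\mathbb{G}_{m}/q^{\mathbb{Z}}$, and
$$
x(u)=\frac{1}{12}+\sum_{i\in\mathbb{Z}}\frac{q^{i}u}{(1-q^{i}u)^{2}}-2\sum_{i\ge 1}\frac{q^{i}}{(1-q^{i})^{2}}.
$$
Put
$$
\mathsf{W}(u)=\frac{(1-u)^{2}}{u}\prod_{i\ge 1}\frac{(1-q^{i}u)^{2}(1-q^{i}u^{-1})^{2}}{(1-q^{i})^{4}},\qquad \mathsf{U}(u)=x(u)\mathsf{W}(u).
$$
These functions are analytic in $u\ne 0$ and $q$. They have no common zeros, and both are multiplied by $q^{-1}u^{-2}$ when $u$ is replaced by $qu$. The classical identity $\sigma(2z)=-\wp^{\prime}(z)\sigma(z)^{4}$ gives
\begin{equation}
\label{equation:theta}
F\big(\mathsf{U}(u),\mathsf{W}(u)\big)=\big(\mathsf{U}(u^{2}),\mathsf{W}(u^{2})\big),
\end{equation}
where $F$ is formed with $A_{q}$ and $B_{q}$.

\begin{lemma}
\label{lemma:Tate}
Put $\lambda(u)=\min\{v(\mathsf{U}(u)),v(\mathsf{W}(u))\}$. Then $4^{-l}\lambda(u^{2^{l}})$ tends to $-v(u)^{2}/v(q)$ if $q\ne 0$, and to $0$ if $q=0$.
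\end{lemma}

\begin{proof}
Let $q\ne 0$. The function $\lambda(u)+v(u)^{2}/v(q)$ is invariant under $u\mapsto qu$. It is bounded, because the formulas above give $\lambda(u)=-v(u)$ for $0\le v(u)<v(q)$. If $q=0$, then $\mathsf{U}=1+\mathsf{W}/12$ and $\lambda(u)=-|v(u)|$.
\end{proof}

\section{Doubling a section.}
\label{section:doubling}

Theorem~\ref{theorem:first} is obvious if $L^{2}\le 0$ or $\mu(X)=\infty$. From now on we assume that $L^{2}>0$, that $X$ has isolated singularities, and that $P$ is a non-zero element of $\mathrm{MW}(X)$. Put $\Sigma=\pi(\mathrm{Sing}(X))$. A fibre of $\pi$ has at most one singular point. So there is exactly one singular point of $X$ over each $p\in\Sigma$, and we denote its Milnor number by $\mu_{p}$.

The coordinate $x(P)$ is a rational section of $L^{\otimes 2}$. Let $D$ be its divisor of poles, and put $b=2L+D$. Then $x(P)=U/W$, where $U\in H^{0}(\mathcal{O}_{V}(b))$ and $W\in H^{0}(\mathcal{O}_{V}(b-2L))$ have finitely many common zeros. We get sections
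$$
U_{l}\in H^{0}(\mathcal{O}_{V}(4^{l}b)),\qquad W_{l}\in H^{0}(\mathcal{O}_{V}(4^{l}b-2L)).
$$
Let $I_{l}\subset\mathcal{O}_{V}$ be the ideal sheaf that they generate. By Lemma~\ref{lemma:regular} it is trivial outside $\Sigma$.

\begin{remark}
\label{remark:b}
The class $12L$ is effective and $L^{2}>0$, so $b$ has positive degree with respect to an ample divisor. In particular, $W_{l}\ne 0$, since otherwise $U_{l}$ would have no zeros. Thus $2^{l}P\ne 0$, and $x(2^{l}P)$ has divisor of poles of class $4^{l}b-2L$. So $P$ has infinite order.
\end{remark}

Intersecting the zero loci of $U_{l}$ and $W_{l}$, we obtain
\begin{equation}
\label{equation:colength}
\sum_{p\in\Sigma}\dim(\mathcal{O}_{V,p}/I_{l})=4^{l}b\cdot(4^{l}b-2L).
\end{equation}

For an irreducible curve $C\subset V$ let $d_{l}(C)$ be the degree of the divisor that $I_{l}$ defines on the normalization of $C$.

\begin{lemma}
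\label{lemma:curves}
We have $d_{l}(C)\le 4^{l}b\cdot C+O(1)$. If $\Delta$ vanishes on $C$, then
$$
d_{l}(C)=4^{l}b\cdot C+O(2^{l}).
$$
\end{lemma}

\begin{proof}
Trivialize $L$ at the generic point of $C$. Then $(U_{l}:W_{l})$ is a point of $\mathbb{P}^{1}$ over $\mathbb{C}(C)$. Its degree is
$$
\delta_{l}=4^{l}b\cdot C-d_{l}(C)+O(1),
$$
and $\delta_{l}\ge 0$. If $\Delta\vert_{C}=0$, then by Lemma~\ref{lemma:duplication}(1) each of these points is obtained from the preceding one by a fixed pair of quadratic forms over $\mathbb{C}(C)$. Hence $\delta_{l+1}\le 2\delta_{l}+O(1)$, and $\delta_{l}=O(2^{l})$.
\end{proof}

\section{The tree of the discriminant.}
\label{section:tree}

Fix $p\in\Sigma$. In this section we express $\mu_{p}$ through the Puiseux roots of $\Delta$.

Trivialize $L$ near $p$, and choose local coordinates $s,t$ such that $t$ does not divide the tangent cone of $\Delta$. Put $m=\mathrm{mult}_{p}(\Delta)$. Then $m\ge 2$, since $X$ is singular over $p$. Let $v$ be the valuation on the field of Puiseux series in $t$ with $v(t)=1$. Up to a unit we have
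$$
\Delta=\prod_{i=1}^{m}(s-\sigma_{i}),\qquad v(\sigma_{i})\ge 1.
$$

\begin{definition}
\label{definition:tree}
Let $T$ be the set of pairs $(\sigma_{i},\alpha)$ with $0\le\alpha\le\infty$, where $(\sigma_{i},\alpha)$ and $(\sigma_{j},\alpha)$ are identified if $v(\sigma_{i}-\sigma_{j})\ge\alpha$. We regard $\xi=(\sigma,\alpha)$ as the closed disc $v(s-\sigma)\ge\alpha$.
\end{definition}

So $T$ is a tree with root $\alpha=0$. All derivatives and integrals on $T$ are taken with respect to $\alpha$, and each edge is counted once.

Write a non-zero $f\in\mathbb{C}[[s,t]]$ as a unit times $t^{c}\prod(s-\zeta)$ with $v(\zeta)>0$. For $\xi=(\sigma,\alpha)$ put
$$
v_{\xi}(f)=c+\sum_{\zeta}\min\{\alpha,v(\sigma-\zeta)\}.
$$
This is the Gauss valuation of the disc $\xi$. It is the $t$-adic valuation for $\alpha=0$, it is $\mathrm{mult}_{p}(f)$ for $\alpha=1$, and it is $v(f(\sigma))$ for $\alpha=\infty$. Along a path from the root, $v_{\xi}(f)$ is concave and piecewise linear. Its left slope is the number $n_{f}(\xi)$ of roots of $f$ in $\xi$.

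If $\alpha>0$ is rational, then the substitution $s=\sigma+t^{\alpha}z$ turns $t^{-v_{\xi}(f)}f$ into an element of $\mathbb{C}[z][[\tau]]$, where $\tau$ is a root of $t$. Its reduction modulo $\tau$ is a polynomial of degree $n_{f}(\xi)$.

We put $n=n_{\Delta}$ and
$$
\nu(\xi)=v_{\xi}(\Delta)-\min\{3v_{\xi}(A),2v_{\xi}(B)\}\qquad(\alpha<\infty).
$$
The function $\nu$ is continuous, non-negative and piecewise linear with rational break points. It vanishes at the root, and $\nu^{\prime}\le n$.

\begin{lemma}
\label{lemma:slopes}
Let $\xi=(\sigma,\alpha)$ with rational $\alpha>0$ and $n(\xi)\le 2$.
\begin{enumerate}
\item If $\nu(\xi)>0$, then $3n_{A}=2n_{B}$ and $n_{A}\le 2n-2$ at $\xi$, and the left slope of $\nu$ is $n-3n_{A}$.
\item Let $\nu(\xi)=0$ and $\epsilon=t^{v_{\xi}(\Delta)/12}$. Let $\bar{A},\bar{B}\in\mathbb{C}[z]$ be the reductions of $\epsilon^{-4}A$ and $\epsilon^{-6}B$. Then $n(\xi)=2$, and the surface $y^{2}=x^{3}+\bar{A}x+\bar{B}$ over $\mathbb{A}^{1}$ is smooth.
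\end{enumerate}
\end{lemma}

\begin{proof}
Let $\nu(\xi)>0$. Then the leading terms of $4A^{3}$ and $27B^{2}$ cancel. So $3n_{A}=2n_{B}$, and $\nu=v_{\xi}(\Delta)-3v_{\xi}(A)$ near $\xi$. Consider the identity
$$
A\Delta_{s}-3A_{s}\Delta=27B(2AB_{s}-3A_{s}B).
$$
Since $n\ne 3n_{A}$, the reduction of the left hand side has degree $n_{A}+n-1$. Hence $n_{B}\le n_{A}+n-1$, which proves (1).

Let $\nu(\xi)=0$. Then $\bar{\Delta}=4\bar{A}^{3}+27\bar{B}^{2}$ has degree $n$. Suppose that $\bar{\Delta}$ has only one distinct root $z_{0}$ and that $\bar{A}(z_{0})\ne 0$. Then $\bar{A}$ and $\bar{B}$ are coprime, and Theorem~\ref{theorem:Mason} gives
$$
\max\{3\deg\bar{A},\,2\deg\bar{B},\,n\}\le\deg\bar{A}+\deg\bar{B},
$$
which is impossible. So either $\bar{\Delta}$ has two simple roots, or it has a double root which is a root of $\bar{A}$ and a simple root of $\bar{B}$. In both cases the surface is smooth.
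\end{proof}

For a simple root $\sigma_{i}$ put
$$
\alpha_{i}=\max_{j\ne i}v(\sigma_{i}-\sigma_{j}),\qquad \nu_{i}=\nu(\sigma_{i},\alpha_{i}).
$$
We call the set $R_{i}=\{(\sigma_{i},\alpha)\mid\alpha_{i}<\alpha<\infty\}$ a ray. The rays make up the part of $T$ where $n=1$ and $\alpha$ is finite. Sums of the numbers $\nu_{i}$ are always taken over the simple roots.

\begin{corollary}
\label{corollary:ray}
On $R_{i}$ we have $\nu=\nu_{i}+\alpha-\alpha_{i}$. The series $A$ and $B$ have no roots in the open disc $v(s-\sigma_{i})>\alpha_{i}$.
\end{corollary}

Let $T_{3}\subset T$ be the part where $n\ge 3$. Put $\mu^{\prime}=m-1$ if the curve $\pi^{-1}(p)$ has a node, and $\mu^{\prime}=m-2$ if it has a cusp.

\begin{lemma}
\label{lemma:Milnor}
Every multiple root $\sigma$ of $\Delta$ is a double root, $A(\sigma)=0$, and $\nu(\sigma,\alpha)=0$ for $\alpha\gg 0$. Moreover,
$$
2(\mu_{p}+\mu^{\prime})=\int_{T_{3}}n(n-2)+\sum\nu_{i}.
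$$
\end{lemma}

\begin{proof}
Consider the germ of $G=x^{3}+Ax+B$ at the singular point. Its Milnor number is $\mu_{p}$. Up to a constant, $\Delta$ is the resultant of $G$ and $G_{x}$. So the curve $G=G_{x}=0$ is finite and flat of degree $m$ over $\mathbb{C}[[t]]$. Its Puiseux points, counted with multiplicity, are $(x_{i},\sigma_{i})$, where $x_{i}$ is the multiple root of $G(x,\sigma_{i})$.

Apply Theorem~\ref{theorem:Teissier} twice. The first application shows that $G\vert_{t=0}$ has Milnor number $\mu^{\prime}$. The second gives
$$
\mu_{p}+\mu^{\prime}=\sum_{i=1}^{m}v\big(G_{s}(x_{i},\sigma_{i})\big).
$$
In particular, $G_{s}(x_{i},\sigma_{i})\ne 0$.

If $B(\sigma_{i})\ne 0$, then $x_{i}=-3B/2A$ and $\Delta_{s}=54BG_{s}$ at this point. So $\sigma_{i}$ is simple. If $B(\sigma_{i})=0$, then $A(\sigma_{i})=x_{i}=0$ and $G_{s}=B_{s}$ at this point. So $\sigma_{i}$ is a simple root of $B$ and a double root of $\Delta$, and $\nu(\sigma_{i},\alpha)=0$ for $\alpha\gg 0$. In both cases
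$$
2v\big(G_{s}(x_{i},\sigma_{i})\big)=v_{\xi}(\Delta)+\nu(\xi)-2\alpha
$$
for $\xi=(\sigma_{i},\alpha)$ and $\alpha\gg 0$.

Sum over $i$. The terms $v_{\xi}(\Delta)-2\alpha$ add up to the integral of $n(n-2)$ over the tree truncated at $\alpha$. The ray $R_{i}$ contributes $-(\alpha-\alpha_{i})$ to this integral. The formula now follows from Corollary~\ref{corollary:ray}.
\end{proof}

\section{Local heights.}
\label{section:heights}

We keep the point $p\in\Sigma$ and its tree $T$. Put
$$
h_{l}(\xi)=4^{-l}\min\{v_{\xi}(U_{l}),v_{\xi}(W_{l})\}.
$$
The ideal $I_{l}$ contains a power of the maximal ideal of $p$. So $h_{l}$ is finite and vanishes at the root. It is concave and non-decreasing along paths from the root. By Lemma~\ref{lemma:duplication}(2),
$$
0\le h_{l+1}(\xi)-h_{l}(\xi)\le 4^{-l-1}v_{\xi}(\Delta).
$$
Hence $h_{l}$ increases to a function $h$ on $T$, and the convergence is uniform where $\alpha$ is bounded. We write $h(\sigma_{i})$ for $h(\sigma_{i},\infty)$ and put
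$$
a_{p}=\sum_{i=1}^{m}h(\sigma_{i}),\qquad\Theta_{p}=\int_{T}(h^{\prime})^{2},\qquad\rho_{p}=h(\sigma_{1},1)=\lim_{l\to\infty} 4^{-l}\mathrm{mult}_{p}(I_{l}).
$$

\begin{remark}
\label{remark:general}
Let $f$ be a general $\mathbb{C}$-linear combination of the germs $U_{l}$ and $W_{l}$. Then $v_{\xi}(f)=4^{l}h_{l}(\xi)$ on $T$. Indeed, cut $T$ into finitely many intervals on which $h_{l}$ is linear. On each of them the difference of the two sides is concave and non-negative. For general $f$ it vanishes at a chosen interior point, so it vanishes identically.
\end{remark}

The following lemma replaces the relations of Remark~\ref{remark:anomaly}.

\begin{lemma}
\label{lemma:global}
We have $\sum_{p\in\Sigma}a_{p}=12L\cdot b$ and $\sum_{p\in\Sigma}\Theta_{p}\le b^{2}$.
\end{lemma}

\begin{proof}
The sum of $4^{l}h_{l}(\sigma_{i})$ over all $p$ and $i$ equals the sum of $d_{l}(C)$ over the components of the divisor of $\Delta$, counted with multiplicity. So the equality follows from Lemma~\ref{lemma:curves}.

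Take two general combinations $f$ and $g$ as in Remark~\ref{remark:general}. They generate $I_{l}$ at $p$ and are not divisible by $t$. Let $\zeta$ and $\eta$ run over their roots. The discs of $T$ that contain both $\zeta$ and $\eta$ form a set of length at most $v(\zeta-\eta)$. Therefore
$$
\dim(\mathcal{O}_{V,p}/I_{l})=\sum_{\zeta,\eta}v(\zeta-\eta)\ge\int_{T}n_{f}n_{g}=16^{l}\int_{T}(h_{l}^{\prime})^{2}.
$$
By concavity $h_{l}^{\prime}$ tends to $h^{\prime}$ almost everywhere. The inequality follows from the Fatou lemma and \eqref{equation:colength}.
\end{proof}

Next we study $h$ on discs that contain at most two roots of $\Delta$.

\begin{lemma}
\label{lemma:constant}
Let $\xi=(\sigma,\alpha)$ with rational $\alpha>0$. Suppose that $n(\xi)=2$ and $\nu(\xi)=0$. Then $h$ is constant on the part of $T$ beyond $\xi$, including its points at infinity.
\end{lemma}

\begin{proof}
We use the notation of Lemma~\ref{lemma:slopes}(2), with $\tau$ chosen so that $\epsilon$ is a power of $\tau$. Take $z_{0}\in\mathbb{C}$ and put $R=\mathbb{C}[[z-z_{0},\tau]]$. The Weierstrass scheme over $R$ with coefficients $\epsilon^{-4}A$ and $\epsilon^{-6}B$ is regular, because its divisor $\tau=0$ is regular.

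The point $P$ gives a point of this scheme over the fraction field of $R$, with $x=U/(\epsilon^{2}W)$. The ideal $(U,W)$ contains a power of $t$, so the greatest common divisor of $U$ and $\epsilon^{2}W$ is $\tau^{c}$ for some $c$. By Lemmas~\ref{lemma:duplication}(3) and \ref{lemma:regular}, the ideal $(U_{l},\epsilon^{2}W_{l})$ of $R$ is generated by $\tau^{4^{l}c}$. Hence
$$
|h_{l}-c\,v(\tau)|\le 2\cdot 4^{-l}v(\epsilon)
$$
at all points of $T$ that lie in the open disc $v(z-z_{0})>0$. So $h$ is constant there, and the constant is $h(\xi)$ by continuity. Every point beyond $\xi$ lies in such an open disc.
\end{proof}

\begin{lemma}
\label{lemma:ray}
Let $\sigma_{i}$ be a simple root. Then there is $c_{i}\ge 0$ such that
$$
h=h(\sigma_{i})-\frac{c_{i}}{\nu}\quad\text{on }R_{i}.
$$
\end{lemma}

\begin{proof}
Fix a rational $\alpha>\alpha_{i}$. Let $S$ be the closed disc $v(s-\sigma_{i})\ge\alpha$, viewed as a Berkovich space over the completed field of Puiseux series. It is enough to prove the formula on $S$. An invertible analytic function on $S$ has constant valuation and is a square.

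By Corollary~\ref{corollary:ray} the functions $A$ and $B$ are invertible on $S$, and the inverse of the $j$-invariant has positive valuation everywhere on $S$. So the Tate parameter $q$ is an analytic function on $S$. Its only zero is a simple zero at $\sigma_{i}$, and $v(q)=\nu$ on the ray. Since $A^{3}/A_{q}^{3}=B^{2}/B_{q}^{2}$, we have
$$
A=\epsilon^{4}A_{q},\qquad B=\epsilon^{6}B_{q}
$$
for an invertible function $\epsilon$ on $S$.

Put $S^{*}=S\setminus\{\sigma_{i}\}$. The point $P$ gives a section of the proper family $(\mathbb{G}_{m}\times S^{*})/q^{\mathbb{Z}}$ over the smooth curve $S^{*}$. The quotient map is a topological covering and a local isomorphism. The Berkovich space $S^{*}$ is a tree, so it is simply connected (see \S4.2 in \cite{Be90}). Therefore $P$ lifts to an invertible analytic function $u$ on $S^{*}$. Such a function is a power of $s-\sigma_{i}$ times an invertible function on $S$. After multiplying $u$ by a power of $q$ we may assume that it is invertible on $S$.

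The pairs $(U,\epsilon^{2}W)$ and $(\mathsf{U}(u),\mathsf{W}(u))$ have the same ratio, and neither has a common zero on $S$. So the first is $g$ times the second for an invertible function $g$. By Lemma~\ref{lemma:duplication}(3) and \eqref{equation:theta},
$$
(U_{l},\epsilon^{2}W_{l})=g^{4^{l}}\big(\mathsf{U}(u^{2^{l}}),\mathsf{W}(u^{2^{l}})\big).
$$
Lemma~\ref{lemma:Tate} now gives $h(\sigma_{i})=v(g)$, and $h=v(g)-v(u)^{2}/\nu$ on the ray.
\end{proof}

If $c_{i}>0$, then $\nu_{i}>0$, because $h\ge 0$. Let $\kappa_{i}$ be the initial slope of $h$ on $R_{i}$. Thus $\kappa_{i}=c_{i}/\nu_{i}^{2}$, or $\kappa_{i}=0$ if $c_{i}=0$.

\begin{corollary}
\label{corollary:integrals}
We have $a_{p}=\int_{T}nh^{\prime}$ and
$$
\int_{R_{i}}h^{\prime}=\kappa_{i}\nu_{i},\qquad\int_{R_{i}}(h^{\prime})^{2}=\frac{\kappa_{i}^{2}\nu_{i}}{3}.
$$
\end{corollary}

\begin{proof}
The function $h$ is continuous at infinity. For simple roots this follows from Lemma~\ref{lemma:ray}, and for double roots from Lemmas~\ref{lemma:Milnor} and \ref{lemma:constant}. So $h(\sigma_{i})$ is the integral of $h^{\prime}$ along the path to $\sigma_{i}$. On $R_{i}$ we have $h^{\prime}=c_{i}/\nu^{2}$.
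\end{proof}

\section{Milnor numbers.}
\label{section:Milnor}

The aim of this section is to prove Theorem~\ref{theorem:first}. Its local part is the following.

\begin{proposition}
\label{proposition:local}
For every $p\in\Sigma$ there is a number $0\le\gamma_{p}\le 12\mu_{p}$ such that
$$
a_{p}^{2}\le\gamma_{p}\Theta_{p}.
$$
If $\mu_{p}>1$, then $\gamma_{p}<12\mu_{p}$. If $\mu_{p}=1$, then $a_{p}\le 4\rho_{p}$.
\end{proposition}

If the fibre $\pi^{-1}(p)$ has a node, then $A$ is a unit, $\nu=v_{\xi}(\Delta)$, and all roots of $\Delta$ are simple. If the fibre has a cusp, then $\mathrm{mult}_{p}(A)\ge 1$ and $\mathrm{mult}_{p}(B)\ge 2$, so $m\ge 3$.

\begin{lemma}
\label{lemma:m-two}
Proposition~\ref{proposition:local} holds if $m=2$.
\end{lemma}

\begin{proof}
Put $\beta=v(\sigma_{1}-\sigma_{2})\ge 1$. Then $\nu_{1}=\nu_{2}=2\beta$, and $\mu_{p}=2\beta-1$ by Lemma~\ref{lemma:Milnor}. Put $\rho=h(\sigma_{1},\beta)/\beta$ and $\kappa=\kappa_{1}+\kappa_{2}$.

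A series has at least as many roots in the disc $(\sigma_{1},\beta)$ as in two disjoint subdiscs together. So Remark~\ref{remark:general} and concavity give
$$
\frac{h_{l}(\sigma_{1},\beta)}{\beta}\ge\sum_{i=1}^{2}\frac{h_{l}(\sigma_{i},\beta+\delta)-h_{l}(\sigma_{i},\beta)}{\delta}
$$
for $\delta>0$. Letting $l\to\infty$ and then $\delta\to 0$, we get $\rho\ge\kappa$.

By Corollary~\ref{corollary:integrals} we have $a_{p}=2\beta(\rho+\kappa)$ and
$$
\Theta_{p}\ge\beta\rho^{2}+\frac{2\beta}{3}(\kappa_{1}^{2}+\kappa_{2}^{2})\ge\frac{\beta}{3}(3\rho^{2}+\kappa^{2})\ge\frac{\beta}{3}(\rho+\kappa)^{2}.
$$
So we may take $\gamma_{p}=12\beta=6(\mu_{p}+1)$. If $\mu_{p}=1$, then $\beta=1$, $\rho=\rho_{p}$ and $a_{p}\le 4\rho_{p}$.
\end{proof}

From now on let $m\ge 3$. The part of $T$ where $n=2$ is a disjoint union of segments, each starting at a point of $T_{3}$. On each of them take the maximal initial open interval on which $\nu>0$. It may be empty, and it is bounded by Lemma~\ref{lemma:Milnor}. Let $T_{2}$ be the union of these intervals, and let $|T_{2}|$ be its length. By Lemma~\ref{lemma:constant} we have $h^{\prime}=0$ on the rest of the segments. Thus
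$$
a_{p}=\int_{T_{3}}nh^{\prime}+\int_{T_{2}}2h^{\prime}+\sum\int_{R_{i}}h^{\prime}.
$$
Corollary~\ref{corollary:integrals} gives $(\int_{R_{i}}h^{\prime})^{2}=3\nu_{i}\int_{R_{i}}(h^{\prime})^{2}$. By the Cauchy--Schwarz inequality we get $a_{p}^{2}\le\gamma_{p}\Theta_{p}$ for
$$
\gamma_{p}=\int_{T_{3}}n^{2}+4|T_{2}|+3\sum\nu_{i}.
$$

If the fibre has a cusp, let $N$ be the sum, over the segments with $n=2$, of the value of $\nu$ at the starting point. If the fibre has a node, put $N=0$.

\begin{lemma}
\label{lemma:difference}
We have $4|T_{2}|\le N+\sum\nu_{i}$ and
$$
12\mu_{p}-\gamma_{p}\ge\int_{T_{3}}(5n^{2}-12n)+2\sum\nu_{i}-N-12\mu^{\prime}.
$$
\end{lemma}

\begin{proof}
Take one of the intervals of $T_{2}$. Let $\nu^{-}$ and $\nu^{+}$ be the values of $\nu$ at its beginning and at its end. By Lemma~\ref{lemma:slopes}(1) the slope of $\nu$ is $-4$ where $n_{A}=2$, it is $2$ where $n_{A}=0$, and there are no other cases. Since $n_{A}$ does not increase, the length of the interval is at most $\nu^{-}/4+\nu^{+}/2$. If the fibre has a node, then $n_{A}=0$ and the first term can be omitted.

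If $\nu^{+}>0$, then the interval ends at the common starting point of two rays $R_{i}$ and $R_{j}$, and $2\nu^{+}=\nu_{i}+\nu_{j}$. This proves the first inequality. The second follows from it and Lemma~\ref{lemma:Milnor}.
\end{proof}

\begin{lemma}
\label{lemma:nodal-fibre}
Proposition~\ref{proposition:local} holds if $m\ge 3$ and the fibre has a node.
\end{lemma}

\begin{proof}
We have $n=m$ for $\alpha\le 1$, and $\nu_{i}\ge m$ for all $m$ roots. So $\mu_{p}\ge (m-1)^{2}>1$ by Lemma~\ref{lemma:Milnor}. Since $5n^{2}-12n>0$ on $T_{3}$, Lemma~\ref{lemma:difference} gives
$$
12\mu_{p}-\gamma_{p}\ge 5m^{2}-12m+2m^{2}-12(m-1)=7m^{2}-24m+12>0,
$$
as required.
\end{proof}

\begin{lemma}
\label{lemma:cuspidal-fibre}
Proposition~\ref{proposition:local} holds if the fibre has a cusp.
\end{lemma}

\begin{proof}
Suppose that $n=m$ for $\alpha\le\alpha_{0}$, and let $\nu_{0}$ be the value of $\nu$ at $\alpha_{0}$. Let $T_{3}^{\prime}$ be the part of $T_{3}$ where $\alpha>\alpha_{0}$. At most $n(\xi)/2$ segments with $n=2$ lie beyond a point $\xi$, and $\nu^{\prime}\le n$. Therefore
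$$
N\le\frac{m\nu_{0}}{2}+\int_{T_{3}^{\prime}}\frac{n^{2}}{2}.
$$
We have $\frac{9}{2}n^{2}-12n\ge 4$ for $n\ge 3$. So Lemma~\ref{lemma:difference} gives
\begin{equation}
\label{equation:cusp}
12\mu_{p}-\gamma_{p}\ge\alpha_{0}(5m^{2}-12m)-\frac{m\nu_{0}}{2}-12(m-2)+4|T_{3}^{\prime}|+2\sum\nu_{i}.
\end{equation}

Let $m\ge 4$. Then $2\mu_{p}\ge(m-2)^{2}$ by Lemma~\ref{lemma:Milnor}, so $\mu_{p}>1$. Take $\alpha_{0}=1$. Then $\nu_{0}\le m-3$, and the right hand side of \eqref{equation:cusp} is at least
$$
\frac{9m^{2}-45m+48}{2}>0.
$$

Let $m=3$. Then $\mathrm{mult}_{p}(A)=1$, and we choose the coordinates so that $s=A$. For the disc $\xi$ with centre $0$ and $0<\alpha<4/3$ we have
$$
v_{\xi}(A^{3})=3\alpha<4\min\{1,\alpha\}\le v_{\xi}(B^{2}).
$$
So we may take $\alpha_{0}=4/3$, and then $\nu_{0}=0$. The inequality \eqref{equation:cusp} and Lemma~\ref{lemma:Milnor} become
$$
12\mu_{p}-\gamma_{p}\ge 4|T_{3}^{\prime}|+2\sum\nu_{i},\qquad 2(\mu_{p}-1)=3|T_{3}^{\prime}|+\sum\nu_{i}.
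$$
Hence $\gamma_{p}\le 12\mu_{p}$, and the inequality is strict if $\mu_{p}>1$. If $\mu_{p}=1$, then $|T_{3}^{\prime}|$, all $\nu_{i}$, $N$ and $|T_{2}|$ vanish. In this case $a_{p}=3h(\sigma_{1},4/3)\le 4\rho_{p}$ by concavity.
\end{proof}

This proves Proposition~\ref{proposition:local}.

\begin{proof}[Proof of Theorem~\ref{theorem:first}]
Lemma~\ref{lemma:global} shows that $L\cdot b\ge 0$ and $b^{2}\ge 0$. The class $b$ is not numerically trivial by Remark~\ref{remark:b}, and $L^{2}>0$. So the Hodge index theorem gives $L\cdot b>0$ and $b^{2}\le(L\cdot b)^{2}/L^{2}$. By Lemma~\ref{lemma:global} and Proposition~\ref{proposition:local},
\begin{equation}
\label{equation:chain}
(12L\cdot b)^{2}\le\Big(\sum_{p\in\Sigma}\sqrt{\gamma_{p}\Theta_{p}}\Big)^{2}\le\sum_{p\in\Sigma}\gamma_{p}\sum_{p\in\Sigma}\Theta_{p}\le 12\mu(X)\frac{(L\cdot b)^{2}}{L^{2}}.
\end{equation}
Thus $\mu(X)\ge 12L^{2}$. If $X$ has a singular point other than a node, then $\sum\gamma_{p}<12\mu(X)$ and the inequality is strict.
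\end{proof}

\section{Extremal threefolds.}
\label{section:extremal}

It remains to prove Theorem~\ref{theorem:second}. Let $V=\mathbb{P}^{2}$, $L=\mathcal{O}_{\mathbb{P}^{2}}(k)$ and $\mu(X)=12k^{2}$. By Theorem~\ref{theorem:first} the threefold $X$ is nodal, and $|\Sigma|=12k^{2}$. As in \cite{Ch05}, we control the conditions imposed by the nodes by bounding their number on a curve of given degree.

\begin{lemma}
\label{lemma:points-on-curves}
A plane curve of degree $d$ contains at most $4kd$ points of $\Sigma$.
\end{lemma}

\begin{proof}
All inequalities in \eqref{equation:chain} are equalities. So $\gamma_{p}=12$ and $a_{p}^{2}=12\Theta_{p}$ for all $p$, and $\Theta_{p}$ does not depend on $p$. By Lemma~\ref{lemma:global} we get $a_{p}=\deg(b)/k$. Hence $\rho_{p}\ge\deg(b)/(4k)$ by Proposition~\ref{proposition:local}.

We may assume that the curve $C$ in question is irreducible. Then $d_{l}(C)$ is at least the sum of $\mathrm{mult}_{p}(I_{l})$ over $p\in C\cap\Sigma$. Lemma~\ref{lemma:curves} gives
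$$
\sum_{p\in C\cap\Sigma}\rho_{p}\le b\cdot C=d\deg(b),
$$
and the claim follows.
\end{proof}

Fix homogeneous coordinates for every $p\in\Sigma$, and let $(x,y)=(x_{p},0)$ be the node over $p$. By Proposition~\ref{proposition:defect} and Remark~\ref{remark:b} there are numbers $\omega_{p}$, not all zero, such that
\begin{equation}
\label{equation:relation}
\sum_{p\in\Sigma}\omega_{p}\Phi(p)=0,\qquad\sum_{p\in\Sigma}\omega_{p}x_{p}\Psi(p)=0
\end{equation}
for all ternary forms $\Phi$ of degree $7k-3$ and $\Psi$ of degree $5k-3$.

\begin{lemma}
\label{lemma:complete-intersection}
The reduced scheme $\Sigma$ is a complete intersection of curves of degree $3k$ and $4k$, and all $\omega_{p}$ are non-zero.
\end{lemma}

\begin{proof}
Let $Z\subset\Sigma$ be the set of points with $\omega_{p}\ne 0$. It has the Cayley--Bacharach property in degree $7k-3$. The Serre construction (see \cite{GH78}) gives a vector bundle $\mathcal{E}$ of rank $2$ and an exact sequence
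$$
0\to\mathcal{O}_{\mathbb{P}^{2}}\to\mathcal{E}\to\mathcal{I}_{Z}(7k)\to 0.
$$
We have $c_{1}(\mathcal{E})^{2}=49k^{2}>4|Z|=4c_{2}(\mathcal{E})$, so $\mathcal{E}$ is unstable by the Bogomolov inequality. Hence it has a saturated subsheaf $\mathcal{O}_{\mathbb{P}^{2}}(7k-d)$ with $d<7k/2$.

This subsheaf maps non-trivially to $\mathcal{I}_{Z}(7k)$, so $Z$ lies on a curve of degree $d\ge 1$. The corresponding section of $\mathcal{E}(d-7k)$ has a zero scheme of length $|Z|-d(7k-d)$. By Lemma~\ref{lemma:points-on-curves},
$$
d(7k-d)\le|Z|\le\min\{4kd,12k^{2}\}.
$$
Together with $d<7k/2$ this forces $d=3k$ and $Z=\Sigma$. The section then has no zeros. So $\mathcal{E}\cong\mathcal{O}_{\mathbb{P}^{2}}(3k)\oplus\mathcal{O}_{\mathbb{P}^{2}}(4k)$, and $\Sigma$ is the zero scheme of a section of this bundle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:second}]
Let $f_{3}$ be the form of degree $3k$ that vanishes on $\Sigma$. The values in degrees $2k$ and $5k-3$ of the Hilbert function of the complete intersection $\Sigma$ add up to $12k^{2}$. By the first relation in \eqref{equation:relation}, the restrictions to $\Sigma$ of the forms of these two degrees are therefore the orthogonal complements of each other for the non-degenerate pairing with weights $\omega_{p}$. The second relation now gives a form $f_{2}$ of degree $2k$ such that $x_{p}=f_{2}(p)$ for all $p\in\Sigma$.

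The polynomial $x^{3}+Ax+B$ and all its partial derivatives vanish at the nodes. So the form $f_{2}^{3}+Af_{2}+B$ of degree $6k$ is singular at every point of $\Sigma$. Since $\Sigma$ is a complete intersection, this form lies in the square of its homogeneous ideal. Comparing degrees, we get $f_{2}^{3}+Af_{2}+B=cf_{3}^{2}$ with $c\in\mathbb{C}$. Thus
$$
x^{3}+Ax+B=(x-f_{2})(x^{2}+f_{2}x+f_{4})+cf_{3}^{2},\qquad f_{4}=f_{2}^{2}+A.
$$
If $c=0$, then $X$ is singular along $y=x-f_{2}=2f_{2}^{2}+f_{4}=0$, which has positive dimension. So $c\ne 0$, and after rescaling $f_{3}$ we obtain \eqref{equation:extremal}.
\end{proof}

\end{document}
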